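\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Augmented Hessian equations with H\"older right hand sides]
{On the Dirichlet problem for augmented Hessian equations with
H\"older continuous right hand sides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we prove global second derivative and $C^{2,\alpha}$ estimates for the Dirichlet problem for augmented Hessian equations with a regular matrix function. The right hand side is only H\"older continuous in all its variables, and need not be convex in the gradient. The operators include all $k$-Hessians and, more generally, all elliptic symmetric G{\aa}rding polynomials. For these operators this removes two hypotheses from a theorem of Jiang and Trudinger and answers a question of theirs. Radial examples show that a condition on the operator is necessary, and that the exponent in ours is optimal.
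\end{abstract}

\maketitle

\section{Introduction}\label{S1}

In this paper we show that, for a large class of operators, the second derivative estimate of Jiang and Trudinger \cite{JT} for the Dirichlet problem needs neither convexity nor differentiability of the right hand side.

The problem is
\begin{equation}\label{eq}
F[D^2u-A(\cdot,u,Du)]=B(\cdot,u,Du)\quad\text{in }\Omega,
\qquad u=\varphi\quad\text{on }\partial\Omega.
\end{equation}
Here $\Omega\subset\mathbb R^n$, $n\ge2$, is a bounded domain, $B(x,z,p)$ is a scalar function, and $A(x,z,p)$ takes values in the space $\mathbb S^n$ of symmetric matrices. The function $F\in C^2(\Gamma)$ is defined on an open convex cone $\Gamma\subset\Gamma_1=\{\tr r>0\}$ containing the positive definite matrices. Throughout, $\Gamma$ and $F$ are orthogonally invariant, so that $F(r)=f(\lambda_1,\dots,\lambda_n)$ is a symmetric function of the eigenvalues of $r$. We write $r[\xi]=r_{ij}\xi_i\xi_j$ and $\mathscr T=\tr F_r$. The basic conditions of \cite{JT} are the following.
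\begin{itemize}
\item[{\bf F1}:] $F_r>0$ in $\Gamma$.
\item[{\bf F2}:] $F$ is concave.
\item[{\bf F3}:] $F(\Gamma)=(a_0,\infty)$ with $a_0\ge-\infty$, and $F(r)\to a_0$ as $r\to r_0\in\partial\Gamma$.
\end{itemize}
Put $M_u[\underline u]=D^2\underline u-A(\cdot,u,D\underline u)$ and $M[u]=M_u[u]$. A function $u$ is \emph{admissible} if $M[u]\in\Gamma$. We call $\underline u$ an \emph{admissible subsolution} if $M_u[\underline u]\in\Gamma$ and $F(M_u[\underline u])\ge B(\cdot,u,D\underline u)$. The matrix $A$ is \emph{regular} if it satisfies the weak Ma--Trudinger--Wang condition
\begin{equation}\label{reg}
D_{p_kp_l}A_{ij}\,\xi_i\xi_j\eta_k\eta_l\ge0\qquad\text{whenever }\xi\cdot\eta=0 .
\end{equation}

Theorem 1.1 of \cite{JT} bounds $D^2u$ when F1--F3 hold, $A$ is regular, there is an admissible subsolution with boundary values $\varphi$, and $B$ is \emph{of class $C^2$ and convex in $p$}. It is remarked there that convexity can be dropped for the $k$-Hessians with $k=1,2,n$. Remark 3.3 of \cite{JT} asks whether H\"older continuity of $B=B(x)$ is enough for $k$-Hessians, or for matrices $A$ which are only regular. We treat both matters under one further condition on $F$, numbered so as to continue the list in \cite{JT1}.
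\begin{itemize}
\item[{\bf F8}:] For $a_0<a<b<\infty$ there is $c>0$ such that
\[
D_if(\lambda)\ge\frac{c}{1+\lambda_i^+},\quad i=1,\dots,n,
\qquad\text{whenever }a\le f(\lambda)\le b .
\]
\end{itemize}
We can now state the main theorem.

\begin{Theorem}\label{Th1}
Let $F$ satisfy F1--F3 and F8, let $A\in C^2(\bar\Omega\times\mathbb R\times\mathbb R^n)$ be regular, and let $B\in C^{0,\alpha}_{\rm loc}(\bar\Omega\times\mathbb R\times\mathbb R^n)$, with $B>a_0$ and $0<\alpha<1$. Let $\partial\Omega\in C^4$, $\varphi\in C^4(\partial\Omega)$, and let $u\in C^2(\bar\Omega)$ be an admissible solution of \eqref{eq}. Suppose that $\underline u\in C^2(\bar\Omega)$ and $\epsilon_0>0$ satisfy
\begin{equation}\label{sub}
M_u[\underline u]-\epsilon_0I\in\bar\Gamma,\quad \underline u\le u\quad\text{in }\Omega,
\qquad \underline u=\varphi\quad\text{on }\partial\Omega .
\end{equation}
Then $u\in C^{2,\alpha}(\bar\Omega)$ and
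\begin{equation}\label{main}
\sup_\Omega|D^2u|+[D^2u]_{\alpha;\Omega}\le C .
\end{equation}
The constant depends only on $n,\alpha,F,A,\Omega,\varphi,\epsilon_0,|\underline u|_{2;\Omega},|u|_{1;\Omega}$, and on the infimum and the $C^{0,\alpha}$ norm of $B$ on the set where $|z|,|p|\le|u|_{1;\Omega}$.
\end{Theorem}

An admissible subsolution with boundary values $\varphi$ satisfies \eqref{sub}, by F3 and the comparison principle, if it is strict or if $B$ is locally Lipschitz in $p$. In particular \eqref{sub} holds under the hypotheses of \cite{JT}.

Condition F8 holds for $f=P^{1/k}$ whenever $P$ is a symmetric hyperbolic polynomial of degree $k$ whose G{\aa}rding cone contains the positive orthant (Lemma \ref{Lgar}). This covers the $k$-Hessians $S_k^{1/k}$ for all $1\le k\le n$. It also covers the polynomials
\[
\prod_{i_1<\dots<i_m}(\lambda_{i_1}+\dots+\lambda_{i_m})
\qquad\text{and}\qquad S_k\big((\tr r)I-r\big)
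\]
for all $m$ and $k$. Thus the question in \cite{JT} has an affirmative answer for $k$-Hessians and regular matrices simultaneously, and with $B$ depending also on $u$ and $Du$.

Under F1--F3 alone the estimate is false, even for smooth $B$.

\begin{Theorem}\label{Th2}
Let $F$ satisfy F1--F3 and
\begin{equation}\label{bdd}
\sup_{R>0}F(I+R\,e_1\otimes e_1)<\infty .
\end{equation}
Let $\Omega=\{|x|<3\}$, $A=0$ and $\varphi=0$. Then there are $t^*\in(0,\infty)$ and $0\le\chi\in C_c^\infty((1,2))$ such that \eqref{eq}, with $B=F(I)+t\chi(|p|)$, has an admissible solution $u_t\in C^4(\bar\Omega)$ for each $t\in[0,t^*)$. These solutions are bounded in $C^1(\bar\Omega)$ and lie above a common strict subsolution vanishing on $\partial\Omega$, but $\sup_\Omega|D^2u_t|\to\infty$ as $t\to t^*$.
\end{Theorem}

Hence, for the quotients $(S_k/S_l)^{1/(k-l)}$ with $0\le l<k\le n$, convexity of $B$ can be dropped if and only if $l=0$. Moreover $f=(\sum\lambda_i^{-\epsilon})^{-1/\epsilon}$ on the positive cone satisfies F1--F3, \eqref{bdd} and $D_if=(f/\lambda_i)^{1+\epsilon}$. So the denominator in F8 cannot be replaced by $(1+\lambda_i^+)^{1+\epsilon}$ for any $\epsilon>0$. We do not decide the case of operators which satisfy neither F8 nor \eqref{bdd}.

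For existence we take $A$ and $B$ independent of $z$ and assume that
\begin{equation}\label{growth}
A(x,p)=o(|p|^2),\qquad B(y,p)-B(x,p)\le o(|p|^2)\qquad\text{as }|p|\to\infty,
\end{equation}
uniformly over segments $[x,y]\subset\Omega$ with $x-y=sp/|p|^2$, $0\le s\le1$. The condition on $B$ holds if $B=o(|p|^2)$, if $[B(\cdot,p)]_\alpha=o(|p|^{2+\alpha})$, or if $p\cdot D_xB\ge o(|p|^4)$ as in \cite{JT}. No growth condition is placed on $D_xA$, $D_pA$ or $D_pB$. We call $\bar u\in C^2(\bar\Omega)$ a \emph{strict supersolution} if at each point of $\bar\Omega$ either $M[\bar u]\notin\Gamma$ or $F(M[\bar u])<B(\cdot,D\bar u)$. For example, $\bar u=0$ is one if $-A(x,0)\notin\Gamma$ for all $x$.

\begin{Theorem}\label{Th3}
Let $F,A,B,\Omega,\varphi$ be as in Theorem \ref{Th1}, with $a_0$ finite and $\inf_\Gamma\mathscr T>0$. Suppose that $A$ and $B$ are independent of $z$ and satisfy \eqref{growth}. Suppose also that there are a strict supersolution and an admissible subsolution $\underline u\in C^2(\bar\Omega)$ with $\underline u=\varphi$ on $\partial\Omega$. Then \eqref{eq} has an admissible solution $u\in C^{2,\alpha}(\bar\Omega)$. It is unique if $B$ is locally Lipschitz in $p$.
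\end{Theorem}

The two extra conditions on $F$ hold for all the polynomial examples above.

The smooth theory of \eqref{eq} goes back to \cite{CNS,Tru} for $A=0$. The subsolution method was developed further in \cite{Guan} and, for regular $A$, in \cite{JTY,JT2,JT}. Whether convexity in the gradient is needed for $S_k(D^2u)=B$ was asked by Guan, Li and Li \cite{GLL}. After many partial results, including the curvature estimates in \cite{GRW,Yan,Yang}, Ren, Wang and Yin \cite{RWY} recently proved $\sup_\Omega|D^2u|\le C(1+\sup_{\partial\Omega}|D^2u|)$ for all $k$, with $A=0$ and $B\in C^2$. Counterexamples for curvature quotients, of which Theorem \ref{Th2} is an analogue, were given in \cite{GRW}.

For H\"older continuous $B=B(x)$, the Monge--Amp\`ere equation was treated by Trudinger and Wang \cite{TW}. Monge--Amp\`ere type equations were treated by Huang, Jiang and Liu \cite{HJL} under the strict form of \eqref{reg}, and by Jiang, Liu, Lu and Sun \cite{JLLS} under the weak form. Lyu \cite{Lyu1,Lyu2} treated the $k$-Hessian equations with $A=0$ on strictly $(k-1)$-convex domains. The results of \cite{TW,Lyu1,Lyu2} need only $C^3$ boundary data, and that of \cite{RWY} involves no boundary condition, so they are not formally contained in Theorem \ref{Th1}. The proofs in \cite{RWY,Lyu2} use the divergence structure of $S_k(D^2u)$, which plays no part here. As far as we know, Theorem \ref{Th1} is new for general augmented $k$-Hessian equations, and for general G{\aa}rding polynomials with $A=0$, even when $B$ is smooth.

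We never differentiate the equation. We use instead the two-point maximum principle of Ishii and Lions \cite{IL}, and a three-point maximum principle of the kind introduced for interior Hessian estimates by Hung, Liu and Trudinger \cite{HLT}. In Section \ref{S2} we show that the second derivatives at the boundary are small compared with $\sup_\Omega|D^2u|$. In Section \ref{S3} we deduce Theorem \ref{Th1}. To deal with $A$, we let the middle point leave the segment joining the other two, as in the semiconcavity estimates of \cite{IL}, and we move the end points by small opposite rotations. Theorem \ref{Th3} is proved in Section \ref{S4}. Section \ref{S5} contains the examples and the proof of Theorem \ref{Th2}.

\section{Boundary estimates for second derivatives}\label{S2}

In this section and the next we assume the hypotheses of Theorem \ref{Th1}, and call the quantities listed after \eqref{main} the \emph{data}. We write $|r|$ for the operator norm, $\lambda_0(r)$ for the least eigenvalue, and $r\cdot r'=\tr(rr')$. We also set
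\[
W=M[u],\quad \underline W=M_u[\underline u],\quad
\underline W_0=\underline W-\tfrac{\epsilon_0}2I,\quad v=u-\underline u\ge0,\quad
M_2=\sup_\Omega|D^2u| ,
\]
and $v_\xi=Dv\cdot\xi$. We may suppose $M_2$ as large as we please. The symbol $o(1)$ denotes a quantity tending to zero as $M_2\to\infty$, uniformly when the data and all auxiliary parameters are fixed.

We first record three inequalities. Splitting $\xi$ into parts parallel and orthogonal to $q$, we obtain from \eqref{reg}, on bounded sets of $(z,p)$,
\begin{equation}\label{mtw}
D_{p_kp_l}A[\xi]\,q_kq_l\ge-C|q||\xi||q\cdot\xi| .
\end{equation}
Let $\mathcal H\psi=D^2\psi-D_k\psi\,D_{p_k}A(\cdot,u,Du)$. By \eqref{mtw} and Taylor's formula,
\begin{equation}\label{bar}
\mathcal Hv[\xi]\le(W-\underline W)[\xi]+C|v_\xi|\qquad\text{for }|\xi|=1 .
\end{equation}
This is the inequality behind the barrier of \cite{JT2}. Finally, $\underline W_0$ lies in a fixed compact subset of $\Gamma$, so we may fix $a_0<a<b$ with $a\le F(W)\le b$ and $a\le F(\underline W_0)$. For $r\in\Gamma$ and $\tau\ge0$, F1 and F2 give, at any point,
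\begin{equation}\label{conc}
(1+\tau)W\ge r+\tau\underline W_0\quad\Longrightarrow\quad F(r)\le F(W)+(b-a)\tau .
\end{equation}

Condition F8 says that $F_r\ge c(I+r^+)^{-1}$, where $r^+$ is the positive part of $r$. We shall use it also in the following integrated form.

\begin{Lemma}\label{Lgain}
Let $r\in\Gamma$, $N\ge0$, $|e|=1$ and $a_0<a'\le F(r)\le F(r+N)\le b'$. Then, with $c_0=c_0(F,a',b')>0$,
\begin{align}
F(r+N)-F(r)&\ge c_0\log\Big(1+\frac{N[e]}{1+r[e]+\lambda_0(r)^-}\Big),\label{g1}\\
F(r+N)-F(r)&\ge c_0\big(\lambda_0(r+N)-\lambda_0(r)\big).\label{g2}
\end{align}
In particular, uniformly for $r$ in a compact subset of $\Gamma$ and $|e|=1$,
\begin{equation}\label{unb}
F(r+R\,e\otimes e)\to\infty\quad\text{as }R\to\infty .
\end{equation}
\end{Lemma}

\begin{proof}
Let $r_t=r+tN$ and $G=F_r(r_t)$, $0\le t\le1$. By Cauchy's inequality $G\ge e\otimes e/G^{-1}[e]$, and by F8 we have $G^{-1}[e]\le C(1+r_t[e]+\lambda_0(r)^-)$. Integrating $G\cdot N$ in $t$ gives \eqref{g1}.

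Next, $\lambda_0(r_t)\le C$, since $F(sI)\to\infty$ as $s\to\infty$. If $\xi$ is a corresponding unit eigenvector, F8 gives $G\cdot N\ge cN[\xi]\ge c\frac d{dt}\lambda_0(r_t)$ for almost every $t$. This proves \eqref{g2}.
\end{proof}

Let $d$ be the distance to $\partial\Omega$. It is $C^4$ in a strip $\{d\le d_0\}$, where we put $\nu=Dd$ and $\xi_\nu=\xi\cdot\nu$, and let $D'$ denote the part of the gradient orthogonal to $\nu$. Extend $\varphi$ to $C^4(\bar\Omega)$ and set $w=u-\varphi$, so that $|w|\le Cd$. The next lemma replaces the mixed tangential-normal derivative estimate.

\begin{Lemma}\label{Ltan}
If $d(x)=d(y)=d\le d_0$, then $|w(x)-w(y)|\le o(1)\sqrt{M_2}\,|x-y|\,d$.
\end{Lemma}

\begin{proof}
Fix $\epsilon\in(0,1)$ and put $L=\epsilon\sqrt{M_2}$, $\beta=\alpha/2$. Define $k$ by $k(0)=0$ and $k'(s)=\int_s^\infty t^{\beta-1}(1+t)^{-1}dt$. With $h=|x-y|$, $\tau=Lh$ and $s=L^2d(y)$, let
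\[
\omega=\tau\psi(y)+\Theta(h,d(y)),\qquad \psi=1-e^{-\Lambda v},\qquad
\Theta=L^{-2}\big[\tau s+sk(\tau)+\tau k(s)\big],
\]
where $\Lambda\ge1$ will depend only on the data. Since $k'$ is bounded,
\begin{gather*}
\tau d\le\omega\le C\Lambda\tau d,\qquad 0\le\omega_h\le C\Lambda Ld,\qquad
|\Theta_d|\le C\tau,\qquad|\Theta_{hd}|\le CL,\\
\kappa:=-\Theta_{hh}=\frac{s\tau^{\beta-1}}{1+\tau},\qquad
\mu:=-\Theta_{dd}=\frac{L^2\tau s^{\beta-1}}{1+s}.
\end{gather*}
It suffices to show that $w(x)-w(y)\le\omega$ on $\{d(x)=d(y)\le d_0\}$ when $M_2$ is large. If not, the difference has a positive maximum there, at a point $(x,y)$. As $w(x)-w(y)\le C\min(h,d)$, we have $0<\tau\le C$ and $0<d\le C/L$. In particular $h,d=o(1)$. Until $\Lambda$ is fixed, constants do not depend on it.

\emph{Step 1: a matrix inequality.} Put $e=(x-y)/h$ and $\nu=\nu(y)$, and note that $e\cdot\nu=O(h)$. There is a Lagrange multiplier $\lambda$ such that
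\begin{equation}\label{lag}
Dw(x)=\omega_he+\lambda\nu(x),\quad Dw(y)=\omega_he+\lambda\nu-q,\quad
q:=\tau D\psi(y)+\Theta_d\nu .
\end{equation}
Hence $|\lambda|\le C$ and $Du(x)-Du(y)=q+O(h)$, so that $|q|\le C$. The quadratic form
\[
Q[(\xi',\xi)]=D^2(w-\lambda d)(y)[\xi]-D^2(w-\lambda d)(x)[\xi']+D^2\omega[(\xi',\xi)]
\]
is nonnegative on the subspace $\xi'\cdot\nu(x)=\xi\cdot\nu$. Choose a rotation $U=I+O(h)$ with $U\nu=\nu(x)$, and define
\[
N[\xi]=Q[(U\xi,\xi)]\ge0,\qquad r=U^TW(x)U\in\Gamma .
\]
Let $|\xi|=1$. The first two derivatives of $h$ in the direction $(U\xi,\xi)$ are $O(h)$, so
\[
D^2\omega[(U\xi,\xi)]\le\tau D^2\psi[\xi]-\mu\xi_\nu^2+C\tau(1+\Lambda|v_\xi|),
\]
with $\psi$ and $v$ evaluated at $y$. By \eqref{mtw} and $|q|\le C$,
\[
A(\cdot,u,Du)(x)[U\xi]-A(\cdot,u,Du)(y)[\xi]\ge
\tau D_k\psi\,D_{p_k}A[\xi]-C\tau(1+\Lambda|v_\xi|).
\]
Also $D^2(\varphi+\lambda d)$ is Lipschitz. Put $\tau'=\Lambda\tau e^{-\Lambda v}\in[\Lambda\tau/2,\Lambda\tau]$. Since $\tau\mathcal H\psi[\xi]=\tau'(\mathcal Hv[\xi]-\Lambda v_\xi^2)$, we obtain from \eqref{bar}
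\[
N[\xi]\le(W(y)-r)[\xi]-\mu\xi_\nu^2+
\tau'\Big((W-\underline W)(y)[\xi]+\frac C\Lambda+C|v_\xi|-\Lambda v_\xi^2\Big).
\]
We fix $\Lambda$ so large that the last three terms in the bracket have sum at most $\epsilon_0/2$. Then
\begin{equation}\label{mat1}
(1+\tau')W(y)\ge r+N+\mu\,\nu\otimes\nu+\tau'\underline W_0(y).
\end{equation}
By F1 and F2 this gives $F(\underline W_0(y)+(\mu/\tau')\nu\otimes\nu)\le b+(b-a)/\tau'$. Since $s\le CL$, we have $\mu/\tau'\ge cL^\beta$. It follows from \eqref{unb} that
\[
\tau=o(1).
\]

\emph{Step 2: a lower bound for $N$.} As $\underline u-\varphi$ vanishes on $\partial\Omega$, we have $D'w=D'v+O(d)$. The second equation in \eqref{lag} therefore gives $(1+\tau')|D'v(y)|\le CLd$, and so $L|D'\psi(y)|\le Cs$.

Choose a unit vector $e'=e+O(h)$ orthogonal to $\nu$, and let $\eta=(Ue',0)$. Define a vector $V$ through the bilinear form of $Q$ by $V\cdot\xi=Q((U\xi,\xi),\eta)$. Put $X=U^TD^2(w-\lambda d)(x)U=r+O(1)$. The derivative of $h$ along $\eta$ is $1+O(h)$, and its second derivatives along $\eta$ and $(U\xi,\xi)$ are $O(h)$. Since $h\omega_h+h\kappa\le Cs$, we find
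\[
V=-Xe'+O(L)\nu+O(s),\qquad Q[\eta]=-X[e']-\kappa+O(s).
\]
Thus $m:=V\cdot e'=Q[\eta]+\kappa+O(s)$. As $s=o(1)\kappa$, we have $m\ge Q[\eta]+\kappa/2$. By Cauchy's inequality for $Q$ it follows that
\begin{equation}\label{mlow}
m\ge\tfrac14s\tau^{\beta-1},\qquad N\ge V\otimes V/m .
\end{equation}

\emph{Step 3: use of F8.} Let
\[
\tilde r=r+\frac{V\otimes V}{2m}+\mu\,\nu\otimes\nu,\qquad G=(I+\tilde r^+)^{-1}\le I .
\]
Since $|Du(x)-Du(y)|\le C\tau$, the equation gives $|F(r)-F(W(y))|\le C\tau^\alpha$. By \eqref{mat1} and \eqref{conc}, $F(\tilde r)-F(r)\le C\tau^\alpha$. Concavity and F8 then give $G\cdot(\tilde r-r)\le C\tau^\alpha$, that is,
\begin{equation}\label{Gb}
G[V]\le Cm\tau^\alpha,\qquad L^2G[\nu]\le C\tau^{\alpha-1}s^{1-\beta}(1+s).
\end{equation}
Moreover $\tilde re'=-V/2+O(L)\nu+O(1+s)$. In an eigenbasis of $\tilde r$, with eigenvalues $\lambda_i$, we therefore have
\begin{equation}\label{Eb}
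E:=G[\tilde re']=\sum_i\frac{\lambda_i^2\,(e_i')^2}{1+\lambda_i^+}
\le C\big(1+s^2+m\tau^\alpha+\tau^{\alpha-1}s^{1-\beta}(1+s)\big).
\end{equation}
There are three cases, and each contradicts $\tau=o(1)$.

If $s\le\tau$, we use $\tilde r\le CM_2I$, which follows from \eqref{mat1}. It gives $L^2G[\nu]\ge c\epsilon^2$, so $\epsilon^2\le C\tau^{\alpha-\beta}$ by \eqref{Gb}.

If $\tau\le s\le1$, we use $m^2\le G[V]\,G^{-1}[e']$ and $G^{-1}[e']\le2+E$. By \eqref{Gb} and \eqref{Eb},
$m\le C\tau^\alpha(1+\tau^{\alpha-1}s^{1-\beta})\le Cs\tau^{\alpha-1}$. So $1\le C\tau^{\alpha-\beta}$ by \eqref{mlow}.

If $s\ge1$, then $\tilde r[e']=-m/2+O(s)\le-m/4$. The negative eigenvalues alone give $E\ge m^2/16$. By \eqref{Eb}, $m^2\le Cs^2\tau^{\alpha-1}$, whereas $m^2\ge s^2\tau^{\alpha-2}/16$ by \eqref{mlow}.
\end{proof}

We next show that the tangential part of $W$ does not degenerate on $\partial\Omega$. The barrier follows \cite[Section 6]{CNS}; see also \cite[Section 2.1]{Lyu2}. The use of \eqref{reg} in the normal direction is as in \cite{JT}.

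\begin{Lemma}\label{Lnd}
There are $\delta,R_1>0$, depending only on the data, with the following property. If $x_0\in\partial\Omega$, $t_0=D_\nu w(x_0)$, and $S_0=D^2\varphi+t_0D^2d-A(\cdot,u,Du)$ at $x_0$, then $S_0-\delta I+R_1\nu\otimes\nu\in\bar\Gamma$.
\end{Lemma}

\begin{proof}
Let $\Gamma^*$ be the compact set of $G\in\mathbb S^n$ with $\tr G=1$ and $G\cdot r\ge0$ for all $r\in\Gamma$. Its elements are nonnegative matrices. It suffices to find $\delta$ such that
\begin{equation}\label{nd}
G\cdot S_0\ge2\delta\qquad\text{for all }G\in\Gamma^*\text{ with }G\nu=0 .
\end{equation}
Indeed, rotate so that $\nu=e_n$. If no $R_1$ existed, there would be a bounded sequence $S_j$ satisfying \eqref{nd}, and $G_j\in\Gamma^*$, with $G_j\cdot S_j-\delta+jG_j[e_n]<0$. A limit point would violate \eqref{nd}.

Fix $G$ as in \eqref{nd}. The tangential parts of $S_0$ and $W(x_0)$ agree, so $\epsilon:=G\cdot S_0>0$. We may assume $\epsilon\le\min(1,\epsilon_0/2)$. Near $x_0$ let $U_x$ be the rotation taking $\nu(x_0)$ to $\nu(x)$ in their common plane, and put $G(x)=U_xGU_x^T\in\Gamma^*$. For $x\in\partial\Omega$ the function
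\[
\phi(x,t)=G(x)\cdot\big(D^2\varphi+tD^2d-A(x,\varphi,D\varphi+t\nu)\big)
\]
is $C^2$, and it is concave in $t$ by \eqref{reg}. We have $\phi(x_0,t_0)=\epsilon$. By \eqref{sub}, $\underline t=D_\nu(\underline u-\varphi)(x_0)\le t_0$ and $\phi(x_0,\underline t)\ge\epsilon_0$. Hence $\vartheta:=-\phi_t(x_0,t_0)\ge c$.

Let $l$ be affine, with $l(x_0)=0$ and $\vartheta Dl=D'\phi(x_0,t_0)$. Concavity in $t$ and Taylor's formula in $x$ give, for $\rho=|x-x_0|$ at most a fixed $\rho_0$ and for all $y\ge0$,
\begin{equation}\label{phi}
\phi\big(x,t_0+l(x)-\epsilon+y\big)\le C\epsilon+C\rho^2-\vartheta y/2 .
\end{equation}
Extend $l$ and $\rho$ from $\partial\Omega$ to be constant along normals, and let
\[
\bar w=d\,(t_0+l-\epsilon+K_1\rho^2+K_2d)\qquad\text{in }\{\rho<\rho_0,\ 0<d<d_0\}.
\]
For large $K_1,K_2$ we have $w\le\bar w$ on the boundary of this set. Since $D_\nu(w-\bar w)(x_0)=\epsilon>0$, the function $w-\bar w$ has a positive interior maximum, at a point $x$ say.

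At $x$, the number $y=K_1\rho^2+2K_2d$ is bounded independently of $K_1,K_2$, because $w\le Cd$. With $t=t_0+l-\epsilon+y$ we have $Dw=t\nu+O(K_1d)$ and $G(x)\cdot D^2w\le t\,G(x)\cdot D^2d+CK_1d$. So \eqref{phi}, at the nearest boundary point, gives
\[
G(x)\cdot W(x)\le C\epsilon+(C-\vartheta K_1/2)\rho^2+(CK_1-\vartheta K_2)d\le C\epsilon ,
\]
once $K_1$ and then $K_2$ are fixed large. On the other hand $W(x)\le CI$, $\tr W(x)>0$ and $F(W(x))\ge a$. By F3, $W(x)$ lies in a fixed compact subset of $\Gamma$, so $G(x)\cdot W(x)\ge c$. This proves \eqref{nd}.
\end{proof}

The two lemmas combine to control the normal derivative.

\begin{Lemma}\label{Lbd}
Let $K\ge1$ be fixed. For $x_0\in\partial\Omega$ and $x\in\bar\Omega$ with $|x-x_0|\le K/M_2$,
\[
|Du(x)-Du(x_0)|\le o(1)M_2|x-x_0| .
\]
\end{Lemma}

\begin{proof}
Fix a small $\epsilon>0$ and put $E=\epsilon M_2$, $t_0=D_\nu w(x_0)$, $\nu_0=\nu(x_0)$. We claim that, for large $M_2$,
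\begin{equation}\label{nn}
|w(x_0+d_1\nu_0)-t_0d_1|\le4Ed_1^2\qquad\text{for }0<d_1\le2K/M_2 .
\end{equation}
Suppose that $w(x_0+d_1\nu_0)-t_0d_1>4Ed_1^2$, and consider
\[
\underline w=t_0d+E(d_1d+d^2)-\epsilon|x-x_0|^2\qquad
\text{in }\{|x-x_0|<\epsilon,\ 0<d<d_1\}.
\]
Clearly $w\ge\underline w$ where $d=0$, and also where $|x-x_0|=\epsilon$, since $d_1=o(1)$. Where $d=d_1$, Lemma \ref{Ltan} gives
\[
w(x)\ge t_0d_1+4Ed_1^2-o(1)\sqrt{M_2}\,|x-x_0|d_1\ge\underline w(x).
\]
As $D_\nu(w-\underline w)(x_0)<0$, the function $w-\underline w$ has an interior minimum, at a point $x$. There $Dw=t_0\nu_0+O(K\epsilon)$ and, with $U_x$ as in the last proof,
\[
U_x^TW(x)U_x\ge S_0-CK\epsilon I+2E\,\nu_0\otimes\nu_0 .
\]
If $CK\epsilon\le\delta/2$, Lemma \ref{Lnd} and \eqref{unb} give $F(W(x))>b$ for large $M_2$, a contradiction. If instead $w(x_0+d_1\nu_0)-t_0d_1<-4Ed_1^2$, the same comparison with $2t_0d-\underline w$ produces a point where $\tr W\le C-2E<0$. This proves \eqref{nn}.

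Take difference quotients of step $\sqrt\epsilon\,d$ in \eqref{nn} and use $|D^2w|\le2M_2$. We get $|D_\nu w(x_0+d\nu_0)-t_0|\le C\sqrt\epsilon M_2d$ for $d\le K/M_2$, at every boundary point $x_0$. By Lemma \ref{Ltan}, $|D'w|\le\sqrt{M_2}\,d$, and $D_\nu w$ has Lipschitz constant at most $\sqrt{M_2}$ on $\partial\Omega$. Since $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

\section{Global second derivative estimates}\label{S3}

In this section we prove Theorem \ref{Th1}. We use the functions
\[
g(t)=\big(\log(1+t^\alpha)\big)^{1/\alpha},\qquad
j(t)=\frac{tg'(t)}{g(t)}=\frac{t^\alpha}{(1+t^\alpha)\log(1+t^\alpha)} .
\]
Here $j$ decreases from $1$ to $0$, and $1-j\sim t^\alpha/2$ as $t\to0$. Thus $g$ is increasing, concave and unbounded, with $g(t)\le t$, $g'(0)=1$ and $t^2|g''|\le Cg$.

Four parameters are chosen, in the order $t_1,\sigma,\kappa,\Lambda$. Let $c_0$ be the constant of Lemma \ref{Lgain} for the levels $a$ and $b+1$, and fix $t_1$ so that
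\begin{equation}\label{t1}
c_0\log\Big(1+\frac{1-j(t_1)}{8j(t_1)}\Big)>b-a+1 .
\end{equation}
The number $\sigma\in(0,1)$ is fixed in Step 6, in terms of $t_1$ and the data only. Then $\kappa$ is taken small and $\Lambda$ large. In this section $C$, $c$, $O(\cdot)$ and $\asymp$ may depend on $\sigma$, but not on $\kappa$ or $\Lambda$. Constants $C_\kappa$ may also depend on $\kappa$, and $O_\Lambda(\cdot)$ may depend on all the parameters.

\begin{proof}[Proof of Theorem \ref{Th1}]
Let $m=m_0e^{\Lambda v}$, where the constant $m_0$ is determined by
\[
\sup_\Omega\lambda_{\max}(D^2u)/m=3\sigma .
\]
Since $\Delta u\ge-C$, both $m/M_2$ and $M_2/m$ are $O_\Lambda(1)$, and $|D^2u|\le3n\sigma m$ in $\Omega$. For $x,y,z\in\bar\Omega$ with $x\ne y$, and $0<\theta<1$, put
\begin{gather*}
h=|y-x|,\qquad t=h\,m(z),\qquad\vartheta=\theta(1-\theta),\qquad
\zeta=\theta x+(1-\theta)y-z,\\
\chi(h,z)=\sigma h\,g(t),\qquad\omega=\vartheta\chi,
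\end{gather*}
and consider the auxiliary function
\[
\Psi=\theta u(x)+(1-\theta)u(y)-u(z)-\omega-\frac{|\zeta|^2}{2\kappa\omega}.
\]
There are $z\in\Omega$ and a unit vector $e$ with $D^2u(z)[e]>2\sigma m(z)$. Taking $\theta=\frac12$ and $x,y=z\mp he/2$ with $h$ small, we see that $\sup\Psi>0$. We show that this is impossible for large $M_2$.

\emph{Step 1: location of the maximum.} Let $M_1\ge1$ be a Lipschitz constant for $u$, and assume $\kappa M_1^2\le\frac14$. We have
\begin{equation}\label{el}
\theta|x-z|+(1-\theta)|y-z|\le2\vartheta h+|\zeta|,\qquad
2M_1|\zeta|\le\frac\omega2+\frac{|\zeta|^2}{2\kappa\omega}.
\end{equation}
Hence $\Psi\le2M_1\vartheta h-M_1|\zeta|-\omega/2$. So the supremum is attained, and we work from now on at a maximum point. There $|\zeta|\le2\vartheta h$ and $\sigma g(t)\le4M_1$. Writing $m=m(z)$ and $j=j(t)$, we obtain
\begin{equation}\label{size}
t\le C,\quad h=o(1),\quad j\ge c,\quad 1-j\ge ct,\quad
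\chi\asymp h^2m,\quad\omega m\le Ct^2 .
\end{equation}

Suppose that $|z-x_0|\le2h$ for some $x_0\in\partial\Omega$. By Lemma \ref{Lbd}, $u$ differs from its tangent plane at $x_0$ by a function with Lipschitz constant $o(1)mh$ on $\bar\Omega\cap B_{4h}(x_0)$. Then \eqref{el} gives $\Psi\le o(1)m\vartheta h^2-\omega/2<0$, which is false.

Thus $x,y\in B_{2h}(z)\subset\Omega$, and $|D^2u|\le6n\sigma m$ in this ball. By the equation, \eqref{el} and the concavity of $s\mapsto s^\alpha$,
\begin{equation}\label{osc}
F(W(z))-\theta F(W(x))-(1-\theta)F(W(y))\le C_0(\sigma\vartheta t)^\alpha,
\end{equation}
where $C_0$ depends only on the data.

\emph{Step 2: first and second variations.} Put
\[
e=\frac{y-x}h,\quad p=\frac\zeta{\kappa\omega},\quad\gamma=1-\frac\kappa2|p|^2,\quad
q=\gamma\chi_h,\quad\tau=\gamma j\Lambda\omega,\quad \xi_e=\xi\cdot e .
\]
Derivatives of $v$ are taken at $z$. The vanishing of the first derivatives of $\Psi$ in $x,y,z$ gives
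\begin{equation}\label{first}
Du(x)=p-(1-\theta)qe,\qquad Du(y)=p+\theta qe,\qquad Du(z)=p-\tau Dv .
\end{equation}
Hence $|p|\le M_1$, $\frac78\le\gamma\le1$ and $|\zeta|\le\omega$. Also $q\asymp t$ and $\tau\asymp\Lambda\omega$.

Let $X,Y,Z$ be the values of $D^2u$ at $x,y,z$. Along a straight line with velocity $(\dot x,\dot y,\dot z,\dot\theta)$, the quadratic form $Q=-\ddot\Psi$ is nonnegative. By \eqref{first} it equals
\begin{equation}\label{Q}
\begin{split}
Q={}&Z[\dot z]-\theta X[\dot x]-(1-\theta)Y[\dot y]
+2q\dot\theta\,\big((1-\theta)\dot x+\theta\dot y\big)\cdot e\\
&+\gamma\ddot\omega+\frac{|\dot\zeta-\kappa\dot\omega p|^2}{\kappa\omega},
\qquad\text{where }\ \dot\zeta=\theta\dot x+(1-\theta)\dot y-\dot z-h\dot\theta e .
\end{split}
\end{equation}
We note that $|D_z\chi|+h|D_z\chi_h|\le C\Lambda\chi$ and $|D_z^2\chi|=O_\Lambda(m\chi)$.

\emph{Step 3: variations along the segment.} Let $\dot\omega_0$ be the part of $\dot\omega$ due to $\dot x,\dot y,\dot\theta$. In this step we choose $\dot z$ so that $\dot\zeta=\kappa\dot\omega_0p$.

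First take $(\dot x,\dot y,\dot\theta)=(0,0,-1/h)$, so that $\dot z=e+O(\kappa t)$. The last term in \eqref{Q}, and the terms containing $z$-derivatives of $\chi$, are $O_\Lambda(t)$. Therefore
\[
0\le Z[e]-2\gamma\chi/h^2+C\kappa tm .
\]
Next take $(\dot x,\dot y,\dot\theta)=(-e,0,-\theta/h)$, so that $\dot h=1$ and $\dot z=O(\kappa\theta t)$. The same terms are now $O_\Lambda(\theta t)$. Dividing \eqref{Q} by $\theta$, we get
\[
0\le-X[e]+\gamma\Big(2\theta\Big(\frac{\chi_h}h-\frac\chi{h^2}\Big)+(1-\theta)\chi_{hh}\Big)+C\kappa tm .
\]
The bracket equals $\sigma m(2g'+(1-\theta)tg'')\le2\sigma mg'$. The same bound holds for $Y[e]$, by symmetry. Put $R=2\gamma\sigma m\,g(t)/t$, so that $R\asymp m$. By \eqref{size}, we obtain for small $\kappa$
\begin{equation}\label{1d}
Z[e]\ge R-\tfrac18(1-j)R,\qquad X[e],\,Y[e]\le jR+\tfrac18\min(j,1-j)R .
\end{equation}

\emph{Step 4: rotated variations.} Define a skew matrix $S$ and two rotations by
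\[
S\xi=\Lambda(\xi_eDv-v_\xi e),\qquad U_1=\exp(-(1-\theta)hS),\qquad U_2=\exp(\theta hS).
\]
Let $N[\xi]\ge0$ be the value of $Q$ on the variation
\begin{equation}\label{var}
(\dot x,\dot y,\dot z,\dot\theta)=(U_1\xi,\,U_2\xi,\,\xi,\,0).
\end{equation}
For $|\xi|=1$ we have $\dot y-\dot x=hS\xi+O_\Lambda(h^2)$ and $\dot\zeta=O_\Lambda(\vartheta h^2)=o(1)\omega$. Therefore
\begin{gather*}
\dot t/t=\dot h/h+\Lambda v_\xi=O(\Lambda|\xi_e|)+o(1),\qquad
0\le\ddot h/h\le C\Lambda^2\xi_e^2+o(1),\\
|\dot\omega|/\omega\le C\Lambda(|v_\xi|+|\xi_e|)+o(1).
\end{gather*}
Direct differentiation gives
\[
\frac{\ddot\omega}\omega=(1+j)\frac{\ddot h}h+\Big(2j+\frac{t^2g''}g\Big)\Big(\frac{\dot t}t\Big)^2
-j\Lambda^2v_\xi^2+j\Lambda D^2v[\xi].
\]
The purpose of the rotations is to produce the negative term $-j\Lambda^2v_\xi^2$. The last term of \eqref{Q} is at most $C\kappa\omega\Lambda^2(v_\xi^2+\xi_e^2)+o(1)\omega$. We now fix $\kappa$ small. With $\bar X=\theta U_1^TXU_1+(1-\theta)U_2^TYU_2$, we obtain
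\begin{gather}
N[\xi]\le(Z-\bar X+\tau D^2v)[\xi]-c\,\omega\Lambda^2v_\xi^2+C\omega\Lambda^2\xi_e^2+o(1)\omega,\label{N1}\\
N=Z-\theta X-(1-\theta)Y+O_\Lambda(t).\label{N2}
\end{gather}

We also need two lower bounds for $N$. Consider the variation whose only nonzero component is $\dot\theta=1/h$, and the one whose only nonzero component is $\dot z=\xi$. On each of them $Q\le C_\kappa/\omega$. By \eqref{Q}, their pairings with \eqref{var} under the bilinear form of $Q$ are, respectively,
\[
\frac qh\,\xi_e+O\big(\Lambda(|v_\xi|+|\xi_e|)\big)+o(1)
\qquad\text{and}\qquad Z[\xi]+O_\Lambda(1).
\]
Since $q/h\ge cm$, Cauchy's inequality for $Q$ gives
\begin{gather}
\omega m^2\xi_e^2\le C_\kappa\big(N[\xi]+\omega\Lambda^2v_\xi^2\big)+o(1)\omega,\label{N3}\\
|Z[\xi]|\le C_\kappa\sqrt{N[\xi]/\omega}+O_\Lambda(1).\label{N4}
\end{gather}

\emph{Step 5: the matrix $A$.} Let $A_x,A_y,A_z$ denote the values of $A(\cdot,u,Du)$ at the three points, and let $\bar A=\theta U_1^TA_xU_1+(1-\theta)U_2^TA_yU_2$. Then
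\[
\bar A[\xi]=(\theta A_x+(1-\theta)A_y)[\xi]+2\vartheta h\,(A_y-A_x)\xi\cdot S\xi+O_\Lambda(\vartheta h^2).
\]
As $|A_y-A_x|\le Ct$, the middle term is $O(\omega\Lambda(|v_\xi|+|\xi_e|))$.

Put $\hat u=\theta u(x)+(1-\theta)u(y)$, so that $|\hat u-u(z)|\le C\omega$. We apply Taylor's formula on the segment joining $(x,u(x),Du(x))$ to $(y,u(y),Du(y))$. Since $Du(y)-Du(x)=qe$, inequality \eqref{mtw} gives
\[
(\theta A_x+(1-\theta)A_y)[\xi]\ge A(z+\zeta,\hat u,p)[\xi]-C\vartheta\big(h^2+hq+q^2|\xi_e|\big).
\]
By \eqref{first}, $A(z+\zeta,\hat u,p)=A_z+\tau D_kv\,D_{p_k}A+O(\omega)$. Altogether,
\[
(\bar A-A_z)[\xi]\ge\tau D_kv\,D_{p_k}A[\xi]-C\omega\big(1+\Lambda|v_\xi|+m|\xi_e|\big).
\]
Let
\[
\bar W=\bar X-\bar A=\theta U_1^TW(x)U_1+(1-\theta)U_2^TW(y)U_2\in\Gamma .
\]
We combine the last inequality with \eqref{N1} and \eqref{bar}, and use $\Lambda^2\le m$. This gives
\[
(1+\tau)W(z)[\xi]\ge(\bar W+N+\tau\underline W(z))[\xi]+c\,\omega\Lambda^2v_\xi^2
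-C\omega\big(1+\Lambda|v_\xi|+m|\xi_e|\big).
\]
By \eqref{N3} and Young's inequality, the last two terms have sum at least $-\frac12N[\xi]-C_\kappa\omega$. Since $\tau\ge c\Lambda\omega$, we may fix $\Lambda$ so that $C_\kappa\omega\le\tau\epsilon_0/2$. Then
\[
(1+\tau)W(z)\ge\bar W+\tfrac12N+\tau\underline W_0(z).
\]
By concavity and orthogonal invariance, $F(\bar W)\ge\theta F(W(x))+(1-\theta)F(W(y))$. Also $\tau=o(1)\vartheta t$. From \eqref{conc} and \eqref{osc} we conclude that
\begin{equation}\label{gap}
\begin{gathered}
a\le F(\bar W)\le F(\bar W+\tfrac12N)\le b+1,\\
J:=F(\bar W+\tfrac12N)-F(\bar W)\le2C_0(\sigma\vartheta t)^\alpha .
\end{gathered}
\end{equation}

\emph{Step 6: conclusion.} By \eqref{1d}, \eqref{N2} and \eqref{size},
\begin{equation}\label{Ne}
N[e]\ge\tfrac12(1-j)R,\qquad\bar W[e]\le\tfrac32jR .
\end{equation}
Since $|\bar W|\le7n\sigma m$, inequalities \eqref{g1} and \eqref{gap} give
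\begin{equation}\label{small}
c_1(1-j(t))\,g(t)/t\le J\le2C_0(\sigma\vartheta t)^\alpha,
\end{equation}
where $c_1$ depends only on the data. On $(0,t_1]$ the left side is at least $c_2t^\alpha$, with $c_2$ depending only on $t_1$ and the data. We fix $\sigma$ so that $2C_0\sigma^\alpha<c_2$. Then $t>t_1$. Now \eqref{small} gives $\vartheta\ge c$, and hence $\omega\ge c/m$.

Let $\xi$ be a unit eigenvector of $\bar W+\frac12N$ for its least eigenvalue. By \eqref{g2},
\[
\tfrac12N[\xi]\le\lambda_0(\bar W+\tfrac12N)-\lambda_0(\bar W)\le C .
\]
So $Z[\xi]=o(1)m$ by \eqref{N4}, and then $\bar W[\xi]=o(1)m$ by \eqref{N2}. It follows that $\lambda_0(\bar W)\ge\bar W[\xi]-C\ge-o(1)m$. As $jR\ge cm$, \eqref{Ne} gives $1+\bar W[e]+\lambda_0(\bar W)^-\le2jR$. Using \eqref{g1} again, together with \eqref{t1}, we obtain
\[
J\ge c_0\log\Big(1+\frac{1-j}{8j}\Big)>b-a+1 .
\]
This contradicts \eqref{gap}. Hence $M_2\le C$.

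It remains to estimate the H\"older seminorm. The matrices $W$ now lie in a fixed compact subset of $\Gamma$. Let $\tilde F$ be the infimum of the tangent planes of $F$ over this set. It is concave and uniformly elliptic on $\mathbb S^n$, and $\tilde F(D^2u-\tilde A(x))=\tilde B(x)$, where $\tilde A=A(\cdot,u,Du)$ and $\tilde B=B(\cdot,u,Du)$ are bounded in $C^{0,\alpha}(\bar\Omega)$. For such equations, Safonov's global Schauder theory \cite{Saf} gives $u\in C^{2,\alpha'}(\bar\Omega)$, with an estimate, for some $\alpha'\in(0,\alpha]$ depending on the data.

For each $x_0\in\bar\Omega$, Taylor's formula for $F$ then shows that $F_r(W(x_0))\cdot D^2u(x)$ differs from a constant by $O(|x-x_0|^{\min(\alpha,2\alpha')})$. The Schauder--Campanato estimates for constant coefficient operators thus improve $\alpha'$ to $\min(\alpha,2\alpha')$. After finitely many steps we reach \eqref{main}.
\end{proof}

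\section{Gradient estimates and existence theorem}\label{S4}

In this section we prove a gradient estimate which uses no derivatives of $A$ or $B$, and then deduce Theorem \ref{Th3}. We need a case of Yuan's partial uniform ellipticity (see \cite{Yuan}), and include the short proof.

\begin{Lemma}\label{Lneg}
If $F$ is concave and bounded below on $\Gamma$, there is $\delta_1=\delta_1(\Gamma)>0$ such that $D_if(\lambda)\ge\delta_1\mathscr T$ whenever $\lambda_i<0$.
\end{Lemma}

\begin{proof}
A concave function which is bounded below on a half line is nondecreasing. So $Df\cdot\mu\ge0$ whenever ${\rm diag}\,\mu\in\bar\Gamma$. If $\lambda_1\le\dots\le\lambda_n$, concavity and symmetry give $D_1f\ge\dots\ge D_nf\ge0$.

Let $l<n$ be the largest number of negative eigenvalues of a matrix in $\Gamma$; we may assume $l\ge1$. For some $K$ we can take $\mu=(-1,\dots,-1,K,\dots,K)$ with $l$ negative entries. This gives $D_1f\le nKD_{l+1}f$. If $\lambda_i<0$, then $i\le l$, and so $D_if\ge D_{l+1}f\ge\mathscr T/(n^2K)$.
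\end{proof}

\begin{Lemma}\label{Lgrad}
Under the hypotheses of Theorem \ref{Th3}, every admissible solution $u\in C^2(\bar\Omega)$ with $\underline u\le u\le M_0$ satisfies $|Du|\le C$. The constant depends on $F,A,\Omega,\varphi,M_0,|\underline u|_{1;\Omega}$ and the rate in \eqref{growth}.
\end{Lemma}

\begin{proof}
Since $\Delta u\ge-K(1+|Du|^2)$ for some $K$, we have $\Delta e^{Ku}\ge-C$. Together with $u\ge\underline u$, this gives $|u-\varphi|\le Cd$.

Let $P$ be large, and suppose that $u(x)-u(y)-\log(1+P|x-y|)$ has a positive maximum on $\bar\Omega\times\bar\Omega$. At the maximum put $h=|x-y|$, $e=(x-y)/h$ and $p=Pe/(1+Ph)$. Then $Ph\le C$, $|p|\ge cP$ and $h|p|\le1$. Also
\[
h|p|\le\log(1+Ph)\le C(h+d(x)+d(y)),
\]
so $[x,y]\subset\Omega$. Hence $Du(x)=Du(y)=p$ and
\[
D^2u(x)[\xi+se]-D^2u(y)[\xi]\le-|p|^2s^2\qquad\text{for all }\xi,\ s .
\]
Let $r\in\Gamma$ be the average of $M[u](x)$ and its reflection in $e^\perp$. Then $F(r)\ge B(x,p)$, and $e$ is an eigenvector of $r$. Taking first $\xi=0$ and then $s=-\xi\cdot e$, we obtain
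\[
r[e]\le-\tfrac12|p|^2,\qquad M[u](y)\ge r+|p|^2e\otimes e-o(|p|^2)I .
\]
By Lemma \ref{Lneg}, $F$ is nondecreasing along the path $r+t(e\otimes e-\delta_1I)$, $0\le t\le|p|^2/4$, which therefore stays in $\Gamma$ by F3. The matrix $M[u](y)$ exceeds the end point of this path by at least $\delta_1|p|^2I/8$. As $\inf\mathscr T>0$, we get $B(y,p)\ge B(x,p)+c|p|^2$. For large $P$ this contradicts \eqref{growth}. Hence $|Du|\le P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th3}]
Choose $\underline u_i\in C^3(\bar\Omega)$ with boundary values $\varphi$ and $\underline u_i\to\underline u$ in $C^2(\bar\Omega)$. Choose smooth functions $B_i>a_0$, converging uniformly to $B$ and locally bounded in $C^{0,\alpha}$, such that
\[
\psi_i:=F(M[\underline u_i])-B_i(\cdot,D\underline u_i)>0\quad\text{on }\bar\Omega .
\]
For fixed large $i$ and $0\le t\le1$, consider the problem
\[
F(M[u])=B_i(\cdot,Du)+(1-t)\psi_i\quad\text{in }\Omega,\qquad u=\varphi\quad\text{on }\partial\Omega .
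\]
For $t=0$ it is solved by $\underline u_i$. For $t>0$, $\underline u_i$ is a strict subsolution and the given function $\bar u$ is a strict supersolution. So for an admissible solution $u$, neither $\underline u_i-u$ nor $u-\bar u$ has an interior maximum, and $\underline u_i\le u\le C$.

Lemma \ref{Lgrad} and Theorem \ref{Th1} now bound $u$ in $C^{2,\alpha}(\bar\Omega)$, uniformly in $t$. The linearized operator has no zero order term. The method of continuity \cite[Section 17.2]{GT} therefore gives a solution $u_i$ for $t=1$. At $t=1$ the bounds do not depend on $i$, and a subsequence of the $u_i$ converges in $C^2(\bar\Omega)$ to the required solution. Uniqueness follows from the comparison principle.
\end{proof}

\section{Examples and counterexamples}\label{S5}

We first verify F8 for the operators listed in the introduction.

\begin{Lemma}\label{Lgar}
Let $P$ be a symmetric homogeneous polynomial of degree $k\ge1$ on $\mathbb R^n$, hyperbolic with respect to $(1,\dots,1)$ and positive there. Suppose that its G{\aa}rding cone contains the positive orthant. Then $f=P^{1/k}$ satisfies F1--F3 and F8 on this cone, with $a_0=0$ and $\mathscr T\ge F(I)$.
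\end{Lemma}

\begin{proof}
By \cite{Gar}, the cone is convex, and $f$ is concave in it and vanishes on its boundary. The corresponding $\Gamma$ and $F$ have the same properties \cite[Section 3]{CNS}. Averaging over permutations gives $\Gamma\subset\Gamma_1$. Concavity and homogeneity give $\mathscr T\ge F(I)$.

Let $\lambda$ lie in the cone. Since $e_i$ lies in its closure, \cite{Gar} also gives
\[
P(\lambda-se_i)=P(\lambda)\prod_{l=1}^k(1-s\mu_l),\qquad\mu_l\ge0 .
\]
The ray $\lambda-se_i$ leaves the cone at $s=\rho:=1/\max\mu_l$, which is finite because $\Gamma\subset\Gamma_1$. Hence $D_if=f\sum\mu_l/k\ge f/(k\rho)$.

For $\lambda_i^+<s<\rho$ the $i$th entry of $\lambda-se_i$ is negative. Integrating Lemma \ref{Lneg} over this interval gives $f(\lambda)\ge\delta_1F(I)(\rho-\lambda_i^+)$. Therefore
\[
D_if\ge\frac f{k(\lambda_i^++Cf)} ,
\]
which implies F1 and F8.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
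Let $\Phi(\lambda,s)=f(\lambda,s,\dots,s)$. The function $\Phi_\infty(s)=\lim_{\lambda\to\infty}\Phi(\lambda,s)$ is nondecreasing and concave for $s>0$. It is finite at $s=1$ by \eqref{bdd}, and so it is finite everywhere. Choose $\chi\in C_c^\infty((1,2))$ with $0\le\chi\le1$ and $\chi(3/2)=1$. We seek $u_t(x)=-\int_{|x|}^3y(\rho)\,d\rho$, where $y=\rho$ on $[0,1]$ and
\begin{equation}\label{ode}
\Phi(y',y/\rho)=F(I)+t\chi(y)\quad\text{on }[1,3],\qquad y(1)=1 .
\end{equation}
By F1, this is an equation $y'=H(\rho,y,t)$ with $H$ of class $C^2$ on an open set. So the set $T$ of $t\ge0$ for which \eqref{ode} has an admissible solution is relatively open, and it contains $0$. For $t\in T$ we have $y=\rho$ near $\rho=1$, so $u_t\in C^4(\bar\Omega)$.

Let $t\in T$ and $s=y/\rho$, so that $\rho s'=y'-s$. If $0<s<1$, then $\Phi(y',s)\ge F(I)>\Phi(s,s)$ and so $s'>0$. Hence $s\ge1$. Thus $y$ takes the value $3/2$ at some point of $[1,3/2]$. There $s\le3/2$, and consequently
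\[
F(I)+t\le\Phi_\infty(3/2).
\]
So $T$ is bounded. Fix $K>1$ with $F(KI)>\Phi_\infty(3/2)$. Then $s'<0$ wherever $s>K$, so $s\le K$. This bounds $u_t$ in $C^1(\bar\Omega)$, and shows that $u_t$ lies above the strict subsolution $K(|x|^2-9)/2$.

Let $t^*>0$ be the least nonnegative number not in $T$. Suppose that $\sup|D^2u_t|$ stayed bounded along a sequence $t\uparrow t^*$. By F3 the Hessians would stay in a compact subset of $\Gamma$, and a subsequence would converge to an admissible solution of \eqref{ode} with $t=t^*$. This is impossible, and the theorem follows.
\end{proof}

\end{document}
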